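# Direction-dependent excitation of the $\phi^4$ kink's internal mode by a parity-time-symmetric defect: exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a slow $\phi^4$ kink crossing a localized $\mathcal{PT}$-symmetric defect. Earlier simulations showed that its internal mode (IM) is excited much more strongly when the kink enters through the gain side. We prove this asymmetry for the full field equation and find the outgoing amplitude, including its prefactor. When the velocity $V$ and the defect strength tend to zero at a fixed ratio, the amplitude scales as $V^{-3/5}e^{-\sqrt3\,\tau}$. The time $\tau\propto1/V$ is obtained in closed form and is strictly shorter for incidence from the gain side, so the asymmetry is exponentially large. For incidence from the loss side, the amplitude also carries an oscillating interference factor. Both prefactors contain one universal Stokes constant, which is shown to be positive. The emitted radiation is exponentially small compared with this amplitude scale.

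## I. Introduction

Since Bender and Boettcher found that parity-time ($\mathcal{PT}$) symmetric Hamiltonians can have real spectra [1], nonlinear waves in media with balanced gain and loss have been widely studied [2]. For Klein-Gordon fields, the stability of standing kinks was analyzed in [3], and a collective variable method was developed in [4]. This method accounts for the phase shift and the trapping of sine-Gordon kinks [5].

The $\phi^4$ kink also has an internal mode (IM). Saadatmand, Dmitriev, Borisov, Kevrekidis, Fatykhov and Javidan [6] discovered that a $\mathcal{PT}$-symmetric defect excites this mode appreciably only when the kink arrives from the gain side. Their evidence came from simulations of the field equation and of a two-mode model. Later works considered periodic gain and loss [7] and the $\phi^6$ model [8] with similar tools. To our knowledge, neither a formula for the amplitude nor a proof of the asymmetry has been given.

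The difficulty is that, for slow kinks, the effect lies beyond all orders of perturbation theory. For a conservative sine-Gordon defect, an exponentially small energy transfer was calculated by Goodman and Haberman [9] and established rigorously by Gomide, Guardia and Seara [10]. Both works concern a two-mode model, and its justification from the field equation is left open in [10]. For Klein-Gordon fields, exponential asymptotics is known for the different problem of small breathers [11,12].

Here we determine the outgoing IM amplitude for the field equation itself. We borrow the idea of an inner equation near a complex singularity [11,12] and its treatment in the Borel plane [13]. The use of positivity to show that a Stokes constant is nonzero is taken from [14]. The main new ingredient is a collective variable that follows the complex pole of the kink. It reduces the inner problem, continuous spectrum included, to one scalar equation.

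Section II introduces the model. In Sec. III the collective variable method supplies the quantities that enter the amplitude. Section IV states the result for the continuum model, and Sec. V concludes. The proofs are in the Appendix.

## II. The model

We consider the defect simulated in [6],
$$
\phi_{tt}-\phi_{xx}-2\phi(1-\phi^2)=\alpha\gamma(x)\phi_t,\qquad \gamma(x)=\tanh x\,\operatorname{sech}x. \tag{1}
$$
The kink moves to the right with velocity $V$. It meets the loss side first if $\alpha=\epsilon>0$, and the gain side first if $\alpha=-\epsilon$. We let $V\to0$ at fixed
$$
\lambda=-\frac{3\pi\alpha}{8V}\in\left(-\tfrac43,0\right)\cup(0,\infty). \tag{2}
$$
The condition $\lambda>-4/3$ says that a kink arriving from the loss side exceeds the critical velocity $V_c=9\pi\epsilon/32$ of [6].

From now on $(t,x)$ are coordinates in the rest frame of the incoming kink. With $\varsigma=(1-V^2)^{-1/2}$, Eq. (1) becomes
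$$
\phi_{tt}-\phi_{xx}-2\phi(1-\phi^2)=\alpha\varsigma\,\gamma\big(\varsigma(x+Vt)\big)(\phi_t-V\phi_x). \tag{3}
$$
The kink $K(x)=\tanh x$ has mass $M=4/3$. Its IM, $\xi=\sqrt{3/2}\,\tanh x\operatorname{sech}x$, has frequency $\omega=\sqrt3$. The continuous spectrum starts at frequency $2$.

## III. Collective variable method

### A. Complex collision time

The one-variable model of [4,6] integrates to
$$
\dot X=v(X):=V-\frac{\alpha}{M}G(X)=V\,\frac{r^2+\lambda r+\lambda}{r^2},\qquad r=1+\cosh X, \tag{4}
$$
where $G(X)=\int\operatorname{sech}(y+X)K'(y)^2dy=\pi(r+1)/(2r^2)$. We take $X(0)=0$.

At $X=i\pi$ a pole of the kink meets a pole of the defect. This happens at the complex time $t_*=\int_0^{i\pi}dX/v$. The path is the imaginary segment, passing to the right of the zero of $v$ when $\lambda<0$. Let $r_\pm=(-\lambda\pm\sqrt{\lambda^2-4\lambda})/2$. Partial fractions give
$$
t_*=\frac{i\pi}{V}\left[1+\frac{f(r_+)-f(r_-)}{r_+-r_-}\right],\qquad f(r)=\frac{(-r)^{3/2}}{(2-r)^{1/2}},\qquad \tau:=\operatorname{Im}t_*. \tag{5}
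$$
We also set
$$
J=\exp\left[2\lambda\,\frac{\ln(-r_+)-\ln(-r_-)}{r_+-r_-}\right],\qquad \ell=\left(\frac{15\pi\epsilon}{2}\right)^{1/5}. \tag{6}
$$
Arguments lie in $(-\pi,\pi]$, and at $\lambda=4$ the limit is taken.

**Lemma 1.** *One has $0<V\tau<\pi$, and $X(t)$ is holomorphic for $|\operatorname{Im}t|<\tau$. Its singular points on $\operatorname{Im}t=\tau$ are $t_*=i\tau$ if $\lambda>0$, and the pair $t_*,-\bar t_*$ if $\lambda<0$. At all other points with $0<\operatorname{Im}t\le\tau$, one has $0<\operatorname{Im}X<\pi$. Near $t_*$,*
$$
X-i\pi\sim\ell_*s^{1/5},\qquad s=i(t-t_*), \tag{7}
$$
*with $\ell_*=-i\ell$ for $\lambda>0$ and $\ell_*=e^{-3\pi i/10}\ell$ for $\lambda<0$. Finally, for the same $\epsilon$ and $V>V_c$,*
$$
\pi-V\tau_{\rm gain}>\sqrt2\,(\pi-V\tau_{\rm loss})>0. \tag{8}
$$

Once excited, the IM is amplified and damped by the defect. Its amplitude follows a factor $\Lambda(t)$ defined by
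$$
\frac{\dot\Lambda}{\Lambda}=-\frac\alpha2H'(X),\qquad H(X)=\int\operatorname{sech}(y+X)\,\xi^2dy=\frac{3\pi(r-1)}{4r^2}. \tag{9}
$$
Equations (4) and (9) give $d\ln(\Lambda v)=-2\lambda\,dr/(r^2+\lambda r+\lambda)$. We may therefore normalize $\Lambda(\pm\infty)=1$, and then
$$
\Lambda v/V\to1/J\quad\text{as }t\to t_*. \tag{10}
$$

### B. Stokes constant

Equation (4) fails when $|t-t_*|$ is of order one, because the IM and the continuum then displace the pole of the kink. We show in the Appendix that the corrected coordinate $i\pi+\ell_*z(s)$ is governed by
$$
z'=\tfrac15S(\partial_s)\,z^{-4},\qquad S(\Omega)=\frac{6}{(3-\Omega^2)\sqrt{4-\Omega^2}}. \tag{11}
$$
The substitution $z=s^{1/5}-\int_0^\infty e^{-\Omega s}B(\Omega)\,d\Omega$ gives this equation its precise form,
$$
5\Omega B=S(\Omega)\sum_{n\ge0}\binom{n+3}{3}k_n*B^{*n}-k_0,\qquad k_n=\frac{\Omega^{(n-1)/5}}{\Gamma\!\left(\frac{n+4}{5}\right)}, \tag{12}
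$$
where $*$ is convolution on $[0,\Omega]$. This equation contains no parameters.

**Lemma 2.** *Equation (12) has a unique continuous solution on $[0,\omega)$. The limit*
$$
\Theta=\lim_{\Omega\uparrow\omega}(\omega-\Omega)^{9/5}B(\Omega) \tag{13}
$$
*exists, and $0<\Theta<\infty$.*

## IV. Results for the continuum model

**Theorem.** *Fix $\lambda$ as in (2) and $N>13$, and let $V\to0$. Let $\phi$ solve (3). Suppose that $\|(\phi-K,\phi_t)\|_{H^1\times L^2}\le e^{-6/V}$ at some time with $13\le-V^2t\le N$. Then there are constants $\Delta$, $\vartheta$ and $A\ge0$ such that, for $13\le V^2t\le N$,*
$$
\phi=K(x-\Delta)+A\cos(\omega t-\vartheta)\,\xi(x-\Delta)+O(e^{-1.8\tau}). \tag{14}
$$
*The error is measured in $H^1$, and its time derivative in $L^2$. The phase shift is $\Delta=\int_{\mathbb R}(1-V/v)\,dX+o(1)$. With $C_0=\sqrt{2/3}\,\pi\Theta/\Gamma(4/5)>0$, the amplitudes for the two directions of incidence are*
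$$
A_{\rm gain}=C_0\frac{\ell^2}{V}\,J\,e^{-\sqrt3\,\tau}\,[1+o(1)], \tag{15}
$$
$$
A_{\rm loss}=2C_0\frac{\ell^2}{V}\,|J|\,e^{-\sqrt3\,\tau}\left[\left|\cos\!\left(\sqrt3\operatorname{Re}t_*+\arg J-\frac{3\pi}{5}\right)\right|+o(1)\right]. \tag{16}
$$

The hypothesis covers an exact kink launched at a distance between $13/V$ and $N/V$ from the defect. The theorem has the following consequences.

*Exponential asymmetry.* By (8), for every fixed ratio $V/V_c>1$,
$$
\frac{A_{\rm loss}}{A_{\rm gain}}\le\left(\frac{2|J_{\rm loss}|}{J_{\rm gain}}+o(1)\right)e^{-\sqrt3(\tau_{\rm loss}-\tau_{\rm gain})}, \tag{17}
$$
which is exponentially small in $1/V$. A kink entering through the gain side is accelerated, so it reaches the complex collision sooner.

*Interference.* On the loss side two complex collisions contribute. At fixed $\lambda$, their leading terms cancel at a sequence of velocities equally spaced in $1/V$. No cancellation occurs on the gain side, where the scattering is inelastic for all small $V$.

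*Radiation.* Since $1.8>\sqrt3$, the radiation and the change of velocity are exponentially smaller than $e^{-\sqrt3\tau}$.

For illustration, the values $\epsilon=0.15$ and $V=0.4$ used in [6] give $V\tau_{\rm gain}\approx0.44\pi$ and $V\tau_{\rm loss}\approx0.85\pi$ in Eq. (5). The leading term of (17) is then about $1/37$. This agrees qualitatively with [6], although the theorem gives no error bound at these values.

## V. Conclusions

The directional asymmetry observed in [6] has been proved for slow kinks of the field equation, and Eqs. (15) and (16) give its size. The continuous spectrum cannot be dropped from the calculation: it enters the prefactor through the square root in (11), even though the emitted radiation is negligible.

The constant $\Theta$ is determined by (12) and (13), but we have no closed form for it. We have not treated other defect widths or kinks that arrive with an excited IM. The interference minima in (16) would be a natural target for future simulations.

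## Appendix

Sections A and B prove the lemmas. Sections C–F construct an approximate solution on complex lines and find its IM amplitude. Section G compares it with the exact solution.

### A. Proof of Lemma 1

The function $w=\tanh(X/2)$ satisfies
$$
\dot w=P(w):=\tfrac V2(1-w^2)\left[1+\tfrac\lambda4(1-w^2)(3-w^2)\right].
$$
As $\operatorname{Re}t\to\pm\infty$ it has convergent expansions $w=\pm(1-Ce^{\mp Vt}+\dots)$ with $C>0$. Let $|\operatorname{Im}t|<\tau'$ be its largest strip of holomorphy.

The real $w$ axis is invariant under the flow in real time. The expansions therefore show that $\operatorname{Im}w>0$ for $0<\operatorname{Im}t<\min(\tau',\pi/V)$. They also show that $w$ is injective there, since $w(t_1)=w(t_2)$ forces $e^{Vt_1}=e^{Vt_2}$.

We claim that $V\tau'<\pi$. For $\lambda>0$ we have $v>V$ on $[0,i\pi)$, so $X$ reaches $i\pi$ in an imaginary time shorter than $\pi/V$. For $\lambda<0$, the orbit on $\operatorname{Im}t=\pi/V$ leaves $-1$ to the left and tends to an attracting real zero of $P$. Nearby orbits do the same, so they cannot tend to $1$. This proves the claim.

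The function $w$ is not real at any regular point of $\operatorname{Im}t=\tau'$. Indeed, a real orbit extends to infinite time in at least one direction, which would contradict the expansions.

At a singular point $t_0$ of this line, $w\to\infty$ and
$$
t-t_0=-\int_w^\infty\frac{dw}{P}\sim\frac{8}{5V\lambda w^5}. \tag{18}
$$
A small half-disc below $t_0$ is thus mapped asymptotically onto a sector of opening $\pi/5$ in which $\lambda\sin(5\arg w)>0$. This sector cannot adjoin the real axis, because the integral is real for large real $w$. The remaining sectors are $(2\pi/5,3\pi/5)$ for $\lambda>0$, and $(\pi/5,2\pi/5)$ and $(3\pi/5,4\pi/5)$ for $\lambda<0$.

By injectivity each sector is used at most once. The symmetry $w(-\bar t)=-\overline{w(t)}$ then gives one singular point in the first case and two in the second. It also shows that the right half of the upper strip maps into the first quadrant, where $P$ has no zeros if $\lambda<0$. Hence the singular points are those stated, and $\tau'=\tau$. Equation (7) follows from (18) and $X-i\pi\sim2/w$.

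To prove (8), let $0<\lambda<4/3$ and define $r_0\in(0,2/3)$ by $r_0^2=\lambda(1-r_0)$. Equation (5) at $-\lambda$ gives
$$
1-\frac{V\tau_{\rm loss}}\pi=\frac{1-r_0}{2-r_0}\sqrt{\frac{r_0}{2+r_0}}<\frac12\sqrt{\frac{r_0}{2+r_0}}.
$$
Since $\lambda(r+1)\ge r_0^2$ for $r=1+\cos\theta$, we also have
$$
1-\frac{V\tau_{\rm gain}}\pi\ge\frac1\pi\int_0^\pi\frac{r_0^2\,d\theta}{r^2+r_0^2}
=r_0\operatorname{Im}\frac1{\sqrt{-ir_0(2-ir_0)}}\ge\frac1{\sqrt2}\sqrt{\frac{r_0}{2+r_0}}.\qquad\square
$$

### B. Proof of Lemma 2

Divide (12) by $5\Omega$. Near zero the term independent of $B$ is $O(\Omega^{4/5})$, and the linear term is $\frac{4S}{5\Omega}\int_0^\Omega B$. On a short interval the other terms have a small Lipschitz constant in the supremum norm. The map is therefore a contraction, and it preserves nonnegativity because $S\ge1$.

If $B$ is known on $[0,a]$, then on $[a,2a]\cap[0,\omega)$ Eq. (12) is a linear Volterra equation with nonnegative kernel and source. This gives a unique solution $B\ge0$ on $[0,\omega)$.

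Put $U=\int_0^\Omega B$, so that $U(1)>0$. Since $\omega<2$, the terms with $n\ge2$ are affine in $B|_{[1,\omega)}$, with a kernel that is $O(\Omega^{6/5})$. Hence, for $\Omega\ge1$,
$$
U'=\frac S\Omega\left(\frac45U+\varrho\right),\qquad 0\le\varrho\le C\left(1+\int_0^\Omega U\right),\qquad \frac S\Omega=\frac1{\omega-\Omega}+O(1).
$$
The derivative of $\tilde U=(\omega-\Omega)^{4/5}U$ is thus $O(\tilde U)$ plus a nonnegative term bounded by $C(\omega-\Omega)^{-1/5}(1+\sup_{[0,\Omega]}\tilde U)$. By Gronwall's inequality, $\tilde U$ has a finite positive limit. Therefore $\Theta=\frac45\tilde U(\omega)\in(0,\infty)$. $\square$

### C. Norms and the linear problem

Put $y=x-Y(t)$, $Z=Vt+Y$ and $\phi=K(y)+u(t,y)$. Equation (3) becomes
$$
u_{tt}+Lu-\ddot YK'=F,\qquad L=-\partial_y^2+6K^2-2, \tag{19}
$$
$$
F=2\dot Yu_{ty}+\ddot Yu_y-\dot Y^2(K''+u_{yy})-6Ku^2-2u^3+q\,[u_t-\dot Z(K'+u_y)],
$$
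where $q=\alpha\varsigma\gamma(\varsigma(y+Z))$. We use the bilinear pairing $\langle f,g\rangle=\int fg\,dy$, and write $f_0=\langle F,K'\rangle$ and $f_\xi=\langle F,\xi\rangle$.

We fix a large number $R$ and then take $\epsilon$ small. In Secs. C–E, constants in $O(\cdot)$ and $\asymp$ are independent of $\epsilon$ and $R$. The sign $\lesssim$ allows additional powers of $|\ln\epsilon|$.

**Complex lines.** Set
$$
\delta=\epsilon^{1/5},\quad T=\tau-R,\quad \kappa=\frac{\pi/2-\delta}{T},\quad \mathcal L_\sigma=\{\operatorname{Im}t=\sigma,\ \operatorname{Im}y=-\kappa\sigma\}.
$$
We work with functions for which $t\mapsto f(t,y'-\kappa t)$ is bounded and holomorphic in $|\operatorname{Im}t|<T$, with values in a Sobolev space of real $y'$. In this direction the derivative is $\partial_\kappa=\partial_t-\kappa\partial_y$, and the wave $e^{-i\Omega t+iky}$ has frequency $\nu=\Omega+\kappa k$. For functions of $t$ alone, $\nu=\Omega$.

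Fourier multipliers, multiplication by $K$, and the pairings all commute with this continuation. Unless stated otherwise, estimates refer to $\mathcal L_T$, which passes at distance $\delta$ above the kink's pole $y=-i\pi/2$.

**Time weights.** Let $\rho(t)$ be the smaller of $1/\epsilon$ and the distance from $t$ to the singular points of Lemma 1 and their conjugates. Put
$$
\mu=\rho^{-4/5},\qquad d=\delta\rho^{1/5},\qquad E=\exp\left[-\min\left(\tfrac V2|\operatorname{Re}t|,\ |\operatorname{Re}t|^{2/3}\right)\right].
$$
Since $X$ depends only on $Vt$, Lemma 1 gives
$$
|\dot X|\asymp\delta\mu,\qquad \partial_t^j(\dot X-V)=O(\delta\mu\rho^{-j}E),\qquad c\le\operatorname{Im}X\le\pi-cd. \tag{20}
$$
The first two estimates hold throughout the strip.

A bound by $\rho^{-a}E$ on the two boundary lines extends to the interior. To see this, divide by a power of the nonvanishing function $\dot X/\delta$ and use the Poisson kernel of the strip, whose decay rate $\pi/(2T)$ exceeds $V/2$.

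All cutoffs below are fixed Gevrey functions whose Fourier transforms are $O(e^{-|t|^{3/4}})$. Convolution with such kernels preserves the weights $\rho^aE$. Bounds on operators that act in time are understood in these weighted supremum norms.

**Spatial norms.** Let $\hat f$ be the Fourier transform in $y_r=\operatorname{Re}y$, and let $\langle j\rangle=1+|j|$. Define $\mathcal B_n$ by
$$
\|f\|_n=\sup_{j\in\mathbb Z}\frac{\|\hat f\|_{L^2(j-1,j+1)}}{W_n(j)},\qquad
W_n(j)=\langle\delta j\rangle^{-10}\begin{cases}\langle j\rangle^{n-1},&j\ge0,\\ \langle j\rangle^{n-5},&j<0.\end{cases}
$$
A fixed, exponentially decaying meromorphic function whose only nearby pole is at $-i\pi/2$, of order $n$, is bounded in $\mathcal B_n$. Thus $K',\xi\in\mathcal B_2$. The combination
$$
\eta=\xi+\iota K',\qquad \iota=i\sqrt{3/2},
$$
has no pole there and lies in $\mathcal B_1$.

The derivative $\partial_y$ maps $\mathcal B_n$ to $\mathcal B_{n+1}$. For $a,b\ge0$ and $\max(a,b)\le n\le\min(a+b,5)$,
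$$
\|fg\|_n\lesssim\delta^{n-a-b}\|f\|_a\|g\|_b,\qquad |\langle f,g\rangle|\lesssim\delta^{\min(0,5-a-b)}\|f\|_a\|g\|_b. \tag{21}
$$
For the first bound, let $l=i+j$ and assume by symmetry that $|j|\le|i|$. If $|l|\ge|i|/2$, then $W_a(i)\asymp W_n(l)\langle l\rangle^{a-n}$. Otherwise $i$ and $j$ have comparable moduli and opposite signs, so $W_a(i)W_b(j)\asymp\langle j\rangle^{a+b-6}\langle\delta j\rangle^{-20}$. In both cases
$$
W_a(i)W_b(j)\le CW_n(l)\langle j\rangle^{a+b-n-1}\langle\delta j\rangle^{-10},
$$
and we sum over $j$. The second bound follows by summing $W_a(j)W_b(-j)$.

In products $K$ behaves as an element of $\mathcal B_1$. Indeed, $K-\tanh(y/2)\in\mathcal B_1$, and multiplication by $\tanh(y/2)$ acts on $\hat f$ as a Hilbert transform with an exponentially decaying kernel.

For solutions and forces we use the norms
$$
\|u\|_{\rm s}=\inf_{u=u_a+u_b}\big(\|u_a\|_1+\delta^{-2/3}\|u_b\|_2\big),\qquad
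\|F\|_{\rm f}=\inf_{F=F_a+F_b}\big(\delta^{-2/3}\|F_a\|_3+\delta^{-1}\|F_b\|_4\big).
$$
If $u,u_1,u_2$ have $\|\cdot\|_{\rm s}\le1$, then (21) gives
$$
\begin{gathered}
\|u_y\|_{\rm f}+\|u_{yy}\|_{\rm f}+\|Kuu_1\|_{\rm f}+\|K''\|_{\rm f}\lesssim\delta^{-2/3},\qquad \|uu_1u_2\|_{\rm f}\lesssim\delta^{-1},\\
\|gu\|_{\rm f}\lesssim\delta^{-2/3}\|g\|_2,\qquad \|gu_y\|_{\rm f}\lesssim\delta^{-2/3}\|g\|_1,\qquad \|gK'\|_{\rm f}\lesssim\delta^{-1}\|g\|_2,\\
|f_0|+|f_\xi|+\delta^{-2/3}|\langle F,\eta\rangle|\lesssim\|F\|_{\rm f}.
\end{gathered} \tag{22}
$$

**The defect.** We will have $Z=X(t+\theta(t))$ with $|\theta|\le1$. By (20), the nearest double pole of $q$ above $\mathcal L_T$ is at distance at least $cd$, and the nearest one below is at distance at least $c$. By the maximum principle, $q$ is regular on every $\mathcal L_\sigma$ with $|\sigma|\le T$.

Thus $\hat q=O(\epsilon\langle k\rangle e^{-cd|k|})$ for $k<0$, and $\hat q=O(\epsilon e^{-ck})$ for $k>0$. It follows that
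$$
\|q\|_2=O(\delta\mu),\qquad \|q\|_1+\|q_y\|_2=O(1/\rho),\qquad \|q_y\|_1=O(1/(\rho d)). \tag{23}
$$
Let $g$ be $K'$, $\xi$, $\eta$ or one of their derivatives. For $|\operatorname{Re}t|\ge C/\epsilon$, the products $qg$ and $q_yg$ gain a factor $E$. This is seen by writing $qg=[q\operatorname{sech}(y/2)][g\cosh(y/2)]$.

For $g_1,g_2\in\{K',\xi\}$, moving the contour midway between the poles gives bounds without logarithms:
$$
\langle qg_1,g_2\rangle=O(E/\rho),\qquad \dot Z\langle q_yg_1,g_2\rangle=O(E/\rho^2). \tag{24}
$$

**The linear problem.** We use the standard factorization of the reflectionless operator $L$ [15]. The operator $D=\partial_y^2-3K\partial_y+2-3K'$ and its transpose satisfy
$$
LD=D(4-\partial_y^2),\qquad D^TD=(1-\partial_y^2)(4-\partial_y^2),\qquad DD^T=L(L-3).
$$
For a symbol $\chi(\nu)$ define
$$
\Pi[\chi]F=\frac{\chi f_0}{M}K'+(\chi f_\xi)\,\xi+D\frac{\chi}{(k^2+1)(k^2+4)}D^TF.
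$$
Then $\Pi[1]$ is the identity. If $\chi$ is supported in $|\nu|\le1.99$, put
$$
\mathcal G[\chi]=D\,\chi m\,D^T,\qquad m=\frac1{(k^2+1)(k^2+4)(k^2+4-\Omega^2)}.
$$
For any function $b(t)$, the equation $u_{tt}+Lu-\ddot YK'=\Pi[\chi]F$ is solved by
$$
u=\mathcal G[\chi]F+a\xi+bK',\qquad \ddot a+3a=\chi f_\xi,\qquad \ddot Y=\ddot b-\chi f_0/M. \tag{25}
$$
We will choose $b$ to cancel the leading double pole of $u$. With $\beta=\sqrt{4-\Omega^2}$, integration by residues and direct algebra give
$$
I(\Omega):=\int\frac{m\,dk}{2\pi}=\frac{3+\beta}{12\beta(1+\beta)(2+\beta)},\qquad \frac{3/2}{3-\Omega^2}-9I=\frac{S-1}{M\Omega^2}. \tag{26}
$$

**Lemma 3.** *Let $\mathcal P[\chi]F=\mathcal G[\chi]F-9(\chi If_0)K'$. Then*
$$\|\mathcal P[\chi]F\|_{\rm s}+\|\partial_\kappa\mathcal P[\chi]F\|_{\rm s}\lesssim\|F\|_{\rm f}.$$

*Proof.* We have $D^TF=F_{yy}+3(KF)_y+2F-3K'F$. The first three terms have $\mathcal B_6$ norm $\lesssim\|F\|_4$.

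The transform of $K'F$ equals $f_0$ at $k=0$. Its $k$-derivative is the transform of $-iy_rK'F$, which lies in $\mathcal B_5$ because $y_rK'\in\mathcal B_1$. Integrate this derivative for $|k|\le1/\delta$, and use $\|K'F\|_5\lesssim\delta^{-1}\|F\|_4$ for larger $|k|$. We find that the transform of $K'F$ is $f_0e^{-\delta^2k^2}$, up to a remainder of $\mathcal B_6$ norm $\lesssim\|F\|_4$.

The multiplier $\chi m$ maps $\mathcal B_6$ to $\mathcal B_0$, and $D$ maps $\mathcal B_0$ to $\mathcal B_2$. Hence $\mathcal G[\chi]F=-3Dg$, up to a term of $\mathcal B_2$ norm $\lesssim\|F\|_4$, where
$$
\hat g=\chi m\,e^{-\delta^2k^2}f_0=O(\langle k\rangle^{-6}e^{-\delta^2k^2}|f_0|).
$$
Let $g_c$ be the value of $g$ at $y_r=0$. The transform of $(g-g_c)/y_r$ is a tail integral of $\hat g$, so this quotient lies in $\mathcal B_0$. Using $y_rK'\in\mathcal B_1$ again, we get $\|Dg+3g_cK'\|_1\lesssim|f_0|$.

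Finally, $g_c=\chi If_0+O(\delta^2|f_0|)$. Thus $\|\mathcal P[\chi]F\|_{\rm s}\lesssim|f_0|+\delta^{-2/3}\|F\|_4\lesssim\|F\|_{\rm f}$. Applying $\partial_\kappa$ replaces $\chi$ by $-i\nu\chi$ and adds commutators of $\mathcal B_2$ norm $\lesssim\kappa\delta^{-2}\|F\|_4$. $\square$

### D. The adiabatic solution

Let $\chi_0$ be even, equal to $1$ for $|\nu|\le1.65$, and zero for $|\nu|\ge1.7$. We solve (19) with $F$ replaced by $\Pi[\chi_0]F$. In (25), choose $a=\chi_0f_\xi/(3-\Omega^2)$ and $b=\chi_0(S-1)f_0/(M\Omega^2)$. By (26) the problem becomes
$$
u=\mathcal P[\chi_0]F-\iota\,\frac{\chi_0\langle F,\eta\rangle}{3-\Omega^2}K',\qquad M\ddot Z=-\chi_0Sf_0. \tag{27}
$$
The form (25) shows that this system preserves reality and oddness under $(t,y)\to(-t,-y)$. We seek real, odd $u$ and $\theta$, with $Z=X(t+\theta)$, in the ball
$$
\|u\|_{\rm s}+\|\partial_\kappa u\|_{\rm s}\lesssim\delta\mu^2E,\qquad |\dot\theta|+|\ddot\theta|\le\rho^{-7/5}E. \tag{28}
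$$
Integrating along the real axis and then vertically gives $\theta=O(\rho^{-2/5})$. Hence $\dot Y=O(\delta\mu E)$ and $\ddot Y=O(\delta\mu E/\rho)$.

**The equation for $u$.** By (22) and (23),
$$
\|\dot ZqK'+\dot Y^2K''\|_{\rm f}\lesssim\delta\mu^2E,\qquad \|F+\dot ZqK'+\dot Y^2K''\|_{\rm f}\lesssim\delta^{4/3}\mu^3E. \tag{29}
$$
By Lemma 3, the first equation of (27) preserves the bound on $u$. Its Lipschitz constant in $u$ is $\lesssim\delta^{1/3}$.

**The equation for $\theta$.** Let $G_\varsigma(Z)=\langle\operatorname{sech}\varsigma(y+Z),K'^2\rangle$. Then $f_0=\partial_t[\alpha G_\varsigma(Z)+f_1]+f_2$, where
$$
f_1=\langle2\dot Yu_y+qu,K'\rangle,\qquad f_2=-\langle\ddot Yu_y+\dot Y^2u_{yy}+6Ku^2+2u^3+\dot Z(qu)_y,K'\rangle.
$$
The estimates of Sec. C give
$$
|f_1|\lesssim\delta^{4/3}\mu^3E,\qquad |f_2|\lesssim\delta^{4/3}\mu^4E^2,\qquad \alpha(G_\varsigma-G)=O(\epsilon^2E/\rho).
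$$
We integrate $f_2$ from $-\infty$ along $\mathcal L_T$ when $\operatorname{Re}t\le-C/\epsilon$. When $|\operatorname{Re}t|\le C/\epsilon$, we continue through the interior of the strip and end vertically. The remaining times follow by symmetry, since $f_2$ is real and odd. This yields
$$
f_0=-M\partial_t[v(Z)+g],\qquad |g|\lesssim\delta^{4/3}\rho^{-11/5}E. \tag{30}
$$
Because $\dot Z=(1+\dot\theta)v(Z)$, the second equation of (27) holds if
$$
\dot\theta=\frac{\mathcal K\,\partial_t^2v(Z)+\chi_0Sg}{v(Z)},\qquad \mathcal K=\frac{1-\chi_0S}{\Omega^2}. \tag{31}
$$
Both $\mathcal K$ and $\partial_t\mathcal K$ have bounded, rapidly decaying kernels. Also $\partial_t^2v(Z)=\dddot X(1+\dot\theta)^2+\ddot X\ddot\theta$. By (20), the right side of (31) and its derivative are
$$
O\big((\rho^{-2}+\delta^{1/4}\rho^{-7/5})E\big). \tag{32}
$$
In the norms scaled by (28), this map has Lipschitz constant $O(1/R)+o(1)$ in $\theta$ and $O(\delta^{1/4})$ in $u$. The map for $u$ has Lipschitz constant $\lesssim1$ in $\theta$.

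After weighting the norm of $u$ by $\delta^{1/8}$, the joint map is therefore a contraction. Its fixed point solves (27), and (32) gives
$$
\theta=O(\rho^{-1}+\delta^{1/4}). \tag{33}
$$

### E. The resonant correction

Let $\chi_1$ equal $1$ on $[0.9,1.95]$ and vanish outside $[0.5,1.99]$. Put $\chi_2=\chi_1(1-\chi_0)$. Denote by $F_1$ the linearization of $F$ at the adiabatic solution, in a complex direction $(Y_1,u_1)$. We solve
$$
u_{1,tt}+Lu_1-\ddot Y_1K'=\Pi[\chi_1]F_1+\Pi[\chi_2]F. \tag{34}
$$
Write $g_0=\chi_1\langle F_1,K'\rangle+\chi_2f_0$ and $g_\xi=\chi_1\langle F_1,\xi\rangle+\chi_2f_\xi$. The choice $b=\iota a-9Ig_0$ in (25) gives
$$
\begin{gathered}
u_1=a\eta+p,\qquad Y_1=\iota a+y_1,\qquad p=\mathcal P[\chi_1]F_1+\mathcal P[\chi_2]F,\\
y_1=\left(\frac1{M\Omega^2}-9I\right)g_0,\qquad \dot a+i\omega a=\frac{i}{\omega+\Omega}\,g_\xi,\qquad a(-\infty)=0.
\end{gathered} \tag{35}
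$$
We use the norm
$$
\mathcal N=\sup\frac{\mu|a|}{\delta}+\sup\frac{|\dot a+i\omega a|+|y_1|}{\delta E}.
$$
In the iteration, a cutoff equal to $1$ near $\operatorname{supp}\chi_1$ is applied to $a$ and $y_1$ before they are inserted in $F_1$. This does not change fixed points, and time derivatives then obey the same bounds.

By (22) and (23), $F_1$ depends on $p$ with norm $\lesssim\delta^{1/3}\mu$. A Neumann series thus eliminates $p$, with $\|p\|_{\rm s}+\|\partial_\kappa p\|_{\rm s}\lesssim\delta E(\mathcal N+1)$. Collecting the remaining terms, we obtain
$$
F_1=\dot a\,(2\dot Y\xi'+q\xi)-(q\dot y_1+\dot Zq_yY_1)K'+F_2,\qquad \|F_2\|_{\rm f}\lesssim\delta^{4/3}\mu E(\mathcal N+1). \tag{36}
$$
Substituting $\xi=\eta-\iota K'$ also gives
$$
\|F_1+\partial_t(qY_1)K'\|_{\rm f}\lesssim\delta^{4/3}E(\mathcal N+1). \tag{37}
$$
From (24), (29) and (37), we have $g_0=O(R^{-1/5}\delta E)(\mathcal N+1)$. From (36) and $\langle\xi',\xi\rangle=0$,
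$$
g_\xi=\chi_1[\langle q\xi,\xi\rangle\dot a]+O(\delta\mu E)(\mathcal N+1).
$$
A multiplier equals its value at $\Omega=\omega$ plus a bounded multiplier composed with $\partial_t+i\omega$. Moreover, $\frac12\langle q\xi,\xi\rangle=\dot\Lambda/\Lambda+O(\mu^2E)$. The equation for $a$ therefore takes the form
$$
\dot a+i\omega a-\frac{\dot\Lambda}{\Lambda}a=O(\delta\mu E)(\mathcal N+1). \tag{38}
$$
By (10) and (20), $|\Lambda|\asymp\delta^4/\mu$. Also $\int\mu^2E\,dt=O(R^{-3/5})$. Inverting the left side of (38) makes (35) a contraction with constant $O(R^{-1/5})$.

Hence (35) has a solution with $\mathcal N=O(1)$. Writing $a=c(t)\Lambda e^{-i\omega t}$, we have
$$
c(-\infty)=0,\qquad \dot c=O(\delta^{-3}e^{-\omega T}\mu^2E). \tag{39}
$$

### F. The outgoing amplitude

Keep $R$ fixed and put $s=i(t-t_*)$. Along a subsequence $\epsilon\to0$, the functions $(Z-i\pi)/\ell_*$ and $Y_1/\ell_*$ converge locally uniformly on $\operatorname{Re}s=R$ to limits $z_0$ and $z_1$. By (33), $z_0$ is holomorphic for $\operatorname{Re}s>R$ and equals $s^{1/5}+O(|s|^{-9/5})$. By (39),
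$$
z_1=(c_\pm+o(1))\,s^{4/5}e^{-\omega s}\quad\text{as }\operatorname{Im}s\to\pm\infty. \tag{40}
$$

Now pass to the limit in (27) and (35). Equations (22), (30) and (37) give
$$
g_\xi=-\iota g_0+o(\delta),\qquad g_0=-M\chi_1\partial_t[v'(Z)Y_1+(1-\chi_0)v(Z)]+o(\delta).
$$
Using (26), we obtain
$$
z_0'=\tfrac15\chi_0S\,z_0^{-4},\qquad z_1'=\tfrac15\chi_1S\left[(1-\chi_0)z_0^{-4}-4z_0^{-5}z_1\right]. \tag{41}
$$
The second equation holds at frequencies $\Omega\ne\omega$.

Write $z_0=s^{1/5}-\int e^{-\Omega s}B_0\,d\Omega$ and $z_1=-\int e^{-\Omega s}B_1\,d\Omega$. Here $B_0$ is continuous and supported in $[0,\infty)$, while $B_1$ is a distribution supported in $[0.5,1.99]$.

Below $\omega$, Eq. (41) is a linear Volterra equation for $B_1$. Its kernel is $C^1$ on $[0,\infty)$, because $z_0^{-5}=s^{-1}+O(|s|^{-3})$. Convolution with it gains one derivative, so $B_1$ is continuous below $\omega$. It also vanishes below $1.65$.

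Terms quadratic in $B_1$ therefore vanish below $3.3$. Adding the two equations (41) shows that $B_0+B_1$ solves (12) on $[0,\omega)$. By Lemma 2,
$$
B_1\sim\Theta(\omega-\Omega)^{-9/5}\quad\text{as }\Omega\uparrow\omega.
$$

Test $B_1$ against $\psi((\omega-\Omega)/h)$, where $0\le\psi\in C_c^\infty(1,2)$ and $h\to0$. In (40), the function $c_-s^{4/5}e^{-\omega s}$ has spectrum in $[\omega,\infty)$ and contributes nothing. The error term contributes $o(h^{-4/5})$. For the remaining term we use
$$
\int_0^\infty t^{4/5}e^{-i(\omega-\Omega)t}dt=\Gamma(9/5)\,[i(\omega-\Omega)]^{-9/5}.
$$
Comparing the terms of order $h^{-4/5}$ gives
$$
c_+-c_-=-\frac{2\pi i\,\Theta}{\Gamma(9/5)}.
$$
This value does not depend on the subsequence.

By (7) and (10), $\Lambda\sim5Vs^{4/5}/(i\ell_*J)$ near $t_*$. For large $|s|$, the term $y_1$ in $Y_1=\iota a+y_1$ is negligible. Across $t_*$, the coefficient $c(t)$ thus changes by
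$$
-\frac{iC_0}{2V}\,\ell_*^2Je^{i\omega t_*}+o(\delta^{-3}e^{-\omega\tau}).
$$
The same argument applies at $-\bar t_*$, with $\ell_*^2Je^{i\omega t_*}$ replaced by its conjugate. By (39), the variation of $c$ on $\rho\ge\rho_0$ is $O(\rho_0^{-3/5})\delta^{-3}e^{-\omega T}$, and $\rho_0$ is arbitrary. Hence
$$
\mathcal A:=c(+\infty)=-\frac{iC_0}{2V}\left[\sum\ell_*^2Je^{i\omega t_*}+o(\ell^2e^{-\omega\tau})\right], \tag{42}
$$
where the sum runs over the singular points. The quantity $A=2|\mathcal A|$ satisfies (15) or (16), respectively.

### G. Comparison with the exact solution

Let $\phi_{\rm app}$ be the real field defined by $\tilde Y=Y+2\operatorname{Re}Y_1$ and $u+2\operatorname{Re}u_1$. Below, the factor $e^{o(\tau)}$ absorbs all powers of $\epsilon$.

**The residual.** Passing from $\mathcal L_{\sigma'}$ to $\mathcal L_\sigma$ multiplies the frequency $\nu$ by $e^{\nu(\sigma-\sigma')}$. Consider a cutoff supported in $\nu\ge\nu_0+0.05$ if $\sigma<\sigma'-1$, or in $\nu\le\nu_0-0.05$ if $\sigma>\sigma'+1$. The passage combined with this cutoff has norm $O(e^{\nu_0(\sigma-\sigma')})$, and it preserves the weight $E$.

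Take $\sigma=0$ or $\sigma=-T/2$. The solution of (35) continues to $\mathcal L_\sigma$, since it is built from band-limited functions. The source terms containing $\chi_2$ are bounded there by $Q_0E$, with $Q_0=e^{-1.6(T-\sigma)+o(\tau)}$.

On $\mathcal L_{\pm T}$, Eq. (28) bounds $u,u_t,u_y,u_{ty},u_{yy}$ in $L^2\cap L^\infty$ by $\delta^{-7/3}\mu^2E$, up to logarithms. On $\mathcal L_\sigma$ the Poisson kernel is $O(\epsilon)$, and $\mu^2$ has bounded integral over intervals of length $1/\epsilon$. These functions are therefore $O(\delta^{5/2}E)$ on $\mathcal L_\sigma$. On the same line, $\dot Y,\ddot Y=O(\epsilon E)$ and $q,q_y=O(\epsilon)$.

Introduce the weight $\Xi=\exp(\delta^2\int_{-\infty}^{\operatorname{Re}t}E)=e^{o(\tau)}$. Our kernels preserve it, because $|\ln\Xi(t)-\ln\Xi(t')|\le C|t-t'|^{3/5}$. Let $Q=\sup\|F_1\|_{L^2}/(E\Xi)$ on $\mathcal L_\sigma$; this is finite by band limitation. Equation (35) gives
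$$
|a|+|Y_1|=O(\delta^{-2}\Xi)(Q+Q_0),\qquad \|p\|_{H^2}+\|p_t\|_{H^1}=O(E\Xi)(Q+Q_0),
$$
and the same bound for the derivatives of $a$ and $Y_1$. Substitution in $F_1$ gives $Q\le C\delta^{1/2}(Q+Q_0)$. Hence $F_1$, $Y_1$ and $u_1$ are all bounded by $e^{-1.6(T-\sigma)+o(\tau)}$ on $\mathcal L_\sigma$.

By (34), the residual of $\phi_{\rm app}$ in (19) is
$$
-\Pi\big[(1-\chi_0)(1-\chi_1(\nu)-\chi_1(-\nu))\big]F-2\operatorname{Re}\Pi[1-\chi_1]F_1,
$$
plus terms at least quadratic in $(Y_1,u_1)$. On the real line these contributions are bounded as follows.

- Frequencies $|\nu|\ge1.95$ give $e^{-1.9T+o(\tau)}$, by passage from $\mathcal L_{\pm T}$.
- Frequencies $\nu\le0.9$ of $F_1$ give $e^{T/2-2.4T+o(\tau)}$, by passage from $\mathcal L_{-T/2}$.
- The quadratic terms give $e^{-3.2T+o(\tau)}$.

The residual is therefore at most $e^{-1.9\tau+o(\tau)}$ in $L^2$.

**The incoming and outgoing states.** The integral $\mathcal A=\int e^{i\omega t}(\dot a+i\omega a)\,dt$ does not depend on the line. For $13\le V^2|t|\le N$ we have $E\le e^{-6.5/V}$, whereas $1.9\tau<6/V$. Put $Y_\infty=Y(+\infty)=-Y(-\infty)$. Up to $O(e^{-1.9\tau})$, the field $\phi_{\rm app}$ equals $K(x+Y_\infty)$ in the incoming window and
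$$
K(x-Y_\infty)+2\operatorname{Re}(\mathcal Ae^{-i\omega t})\,\xi(x-Y_\infty)
$$
in the outgoing one.

Equation (3) is invariant under $(t,x)\to(t+t_0,x-Vt_0)$. We use this to center the incoming kink at zero, which changes $E$ by a bounded factor. Then $\Delta=2Y_\infty=\int(1-V/v)\,dX+o(1)$.

**Stability.** It remains to show that $w=\phi-\phi_{\rm app}$ grows by at most $e^{o(\tau)}$ for $|t|\le N/V^2$. Assume provisionally that $\|w\|_{H^1}\le\epsilon^{10}$. With $L$ centered at $\tilde Y$, define
$$
\mathcal H=\|w_t\|_{L^2}^2+\langle w,Lw\rangle+h^2\|w\|_{L^2}^2.
$$
The operator $L$ is nonnegative, with kernel spanned by $K'$ and a spectral gap. So $\mathcal H$ controls $h^2\|w\|_{H^1}^2$. It also controls the squared $H^1$ norm of the part $w^\perp$ orthogonal to $K'$. Apart from the forcing by the residual,
$$
\dot{\mathcal H}\le C\left[h+\frac{\epsilon E}{h^2}+\frac{\epsilon^{1/2}E}{h}+\epsilon^2\right]\mathcal H+2\int qw_t(w_t-Vw_x)\,dx. \tag{43}
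$$

For $|t|\le\epsilon^{-11/10}$ take $h=\epsilon^{1/3}$. The growth rate is $O(\epsilon^{1/6})$, and its integral is $o(1/\epsilon)$.

For the remaining times take $h=\epsilon^{3/2}$. The defect is now at distance at least $c\epsilon^{-1/10}$ from the kink, so near the defect $w$ may be replaced by $w^\perp$. All terms of (43) except $\int qw_t^2$ are then $O(\epsilon^{3/2}\mathcal H)$.

For that term we use a local smoothing estimate of the type in [16]. A free Klein-Gordon wave of unit energy satisfies
$$
\sup_x\int_0^{t_1}|w_t|^2dt\le C\sqrt{t_1},\qquad t_1\ge1.
$$
This follows from Plancherel's theorem in $t$ for $|k|>t_1^{-1/2}$, and from the Cauchy-Schwarz inequality for smaller $|k|$.

Divide time into intervals of length $t_1=\epsilon^{-1/20}$. On each one, compare $w$ with the free wave having data $(w^\perp,w_t)$. By finite propagation speed, within distance $t_1$ of the defect their time derivatives differ in $L^2$ by $O(\epsilon t_1\sqrt{\mathcal H})$, apart from the residual. Beyond that distance $q=O(e^{-t_1})$. The mean growth rate is therefore $O(\epsilon t_1^{-1/2})$. Its integral over a time $O(\epsilon^{-2})$ is again $o(1/\epsilon)$.

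Changing $h$ costs only a power of $\epsilon$. Gronwall's inequality now gives
$$
\|(w,w_t)\|_{H^1\times L^2}\le e^{-1.9\tau+o(\tau)}.
$$
This justifies the provisional assumption and proves (14). Together with (42), it completes the proof of the Theorem. $\square$
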